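\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Analytic Bergman kernels by divided differences]{Off-diagonal asymptotics of analytic Bergman kernels by divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the off-diagonal expansion of Hezari, Lu and Xu for the Bergman kernels of high powers $L^k$ of a positive line bundle whose K\"ahler potential is real analytic near a point. The Bergman coefficients are produced by iterating a single explicit operator, which consists of a divided difference followed by one derivative. The maximum principle and Cauchy's inequality bound the $m$-th iterate by $C^{m+1}m!$, and the same iterates give the remainder. Besides the remainder $e^{-\delta\sqrt k}$ of the original theorem, the argument yields the remainder $e^{-\delta k}$ of Rouby--Sj\"ostrand--V\~u Ng\d{o}c and Deleporte. It uses neither stationary phase nor a symbolic calculus.
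\end{abstract}

\maketitle

\section{Introduction}

Consider a compact complex manifold $M$ of dimension $n$ and a holomorphic line bundle $L\to M$ with a smooth Hermitian metric $h$ of positive curvature. Fix $p\in M$ and a holomorphic frame $e_L$ on a coordinate neighborhood $V$ of $p$. The local K\"ahler potential $\phi$ is defined by $|e_L|_h^2=e^{-\phi}$, and $\omega=\frac{\sqrt{-1}}{2}\partial\dbar\phi$ is the K\"ahler form. The metric $h^k$ and the measure $\omega^n/n!$ give an inner product $(\cdot,\cdot)$ on sections of $L^k$, and $\Pi_k$ denotes the orthogonal projection onto $H^0(M,L^k)$. Over $V$ we identify sections with functions by means of $e_L^k$. The \emph{Bergman kernel} is then $K_k(x,y)=\sum_j s_j(x)\overline{s_j(y)}$, where $\{s_j\}$ is an orthonormal basis of $H^0(M,L^k)$.

By the theorem of Zelditch \cite{Ze} and Catlin \cite{Ca},
\begin{equation}\label{ZC}
K_k(x,x)e^{-k\phi(x)}\sim\frac{k^n}{\pi^n}\sum_{m\geq0}\frac{b_m(x,\bar x)}{k^m},\qquad k\to\infty .
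\end{equation}
For real analytic $\phi$, Hezari, Lu and Xu \cite{HLX} bounded the holomorphic extensions of these coefficients by $C^m m!^2$, working from a recursion of Berman, Berndtsson and Sj\"ostrand \cite{BBS}. They deduced an off-diagonal expansion with remainder $e^{-\delta\sqrt k}$, and conjectured the bound $C^m m!$, which corresponds to the remainder $e^{-\delta k}$.

The conjecture was proved by Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV} with analytic microlocal analysis, and by Deleporte \cite{De} with a calculus of analytic Toeplitz operators. Three shorter proofs followed. Charles \cite{Cha} starts from the smooth Berezin--Toeplitz calculus, estimates the bidifferential operators that come from Laplace's method, and solves for the unit of the resulting product. He then obtains the remainder from a composition theorem for analytic kernels. Hezari and Xu \cite{HX} apply stationary phase to the local reproducing formula of \cite{BBS} to derive a recursion of Charles, and run an induction over all derivatives of the $b_m$. Deleporte, Hitrik and Sj\"ostrand \cite{DHS} invert an elliptic analytic Fourier integral operator by the theory of \cite{Sj}, and verify the reproducing property by contour deformation. In all these proofs the amplitude is found by inverting an operator which is itself given by a full asymptotic series.

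The purpose of this article is to give a proof in which no such inversion occurs. The statement is the following.

\begin{thm}\label{Main}
Suppose that $\phi$ is real analytic in $V$, and let $\psi(x,z)$ be its polarization, that is, the holomorphic function with $\psi(x,\bar x)=\phi(x)$. There are a neighborhood $U\subset V$ of $p$ and constants $C_0,\delta>0$ with the following properties. The coefficients in \eqref{ZC} extend to functions $b_m(x,\bar y)$ on $U\times U$, holomorphic in $(x,\bar y)$. If $\sigma\in\{\frac12,1\}$ and $N_0(k)=[(k/C_0)^\sigma]$, then
\begin{equation}\label{expansion}
K_k(x,y)=e^{k\psi(x,\bar y)}\frac{k^n}{\pi^n}\Bigg(1+\sum_{m=1}^{N_0(k)-1}\frac{b_m(x,\bar y)}{k^m}\Bigg)+R_k(x,y),
\end{equation}
where, for every partial derivative $D^\alpha$ in $x$ and $y$, including $\alpha=0$,
\begin{equation}\label{remainder}
D^\alpha R_k(x,y)=k^{|\alpha|}\alpha!\,e^{\frac k2(\phi(x)+\phi(y))}e^{-\delta k^\sigma}O(1).
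\end{equation}
The term $O(1)$ is uniform in $x,y\in U$, in $\alpha$, and in $k\geq C_0$.\footnote{For each fixed $\alpha$, the finitely many $k<C_0$ are absorbed into $O(1)$, because all the functions involved are smooth near $\overline U\times\overline U$. General differential operators are treated by linearity.}
\end{thm}

The case $\sigma=\frac12$ is the main theorem of \cite{HLX}, and the case $\sigma=1$ is the improvement of \cite{RSV,De}. The two cases differ only in the choice of the truncation order at the end of the proof. One may also truncate at an arbitrary order, as in \cite[Theorem 1.2]{HX}.

\begin{cor}\label{Complete}
In the setting of Theorem \ref{Main}, there are a neighborhood $U'$ of $p$ and a constant $C$ such that for $x,y\in U'$, $k\geq C_0$ and $N\geq1$,
\[
K_k(x,y)=e^{k\psi(x,\bar y)}\frac{k^n}{\pi^n}\Bigg(\sum_{m=0}^{N-1}\frac{b_m(x,\bar y)}{k^m}+\mathcal R_N\Bigg),\qquad|\mathcal R_N|\leq\frac{C^NN!}{k^N}.
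\]
\end{cor}

Our proof rests on a formula for the coefficients. In Section \ref{SecLocal} we write down a function $f_0(x,y,z)$ and an operator $T$ in terms of $\psi$. When $n=1$ they are
\[
f_0=\frac G\rho,\qquad Tf=\frac1\rho\,\frac{\partial}{\partial z}\left(\frac\rho G\cdot\frac{f(x,y,z)-f(x,x,z)}{y-x}\right),
\]
where $G=(\psi_z(y,z)-\psi_z(x,z))/(y-x)$ and $\rho=\psi_{xz}(y,z)$.

\begin{thm}\label{Coefficients}
In the setting of Theorem \ref{Main}, there is a constant $C$ such that for $x,y\in U$ and $m\geq0$,
\[
b_m(x,\bar y)=(T^mf_0)(x,x,\bar y)\qquad\text{and}\qquad|b_m(x,\bar y)|\leq C^m m!.
\]
\end{thm}

If the divided difference is counted as a derivative, then $T$ has order two and one is led to $m!^2$. But by the maximum principle, a divided difference is a \emph{bounded} operator on the bounded holomorphic functions on a disc. So $T$ costs only one derivative, and this gives $m!$. Moreover, $T$ comes from an integration by parts in a reproducing formula, and the error after $N$ steps is, up to cut-off terms, the integral with amplitude $k^{-N}T^Nf_0$. Thus one estimate controls both the coefficients and the remainder. Apart from calculus and basic facts on holomorphic functions, the only result we quote is H\"ormander's $L^2$ estimate. In particular, \eqref{ZC} serves only to name the coefficients.

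\begin{rmk}
The estimates stated above are known, and our contribution is the proof. The phase $\theta$, Lemma \ref{Start} with its proof, the use of integration by parts to modify the amplitude, and the scheme for passing from local to global are taken from \cite{BBS}, which builds on \cite{Sj}. The closest precursor of $T$ is the system of transport equations in \cite[Section 8]{HLX}. Our iterates give a particular solution of that system, as we explain in Section \ref{SecTransport}. Alternating division with integration by parts is a classical way of expanding oscillatory integrals (see \cite{GS}), and the bound on divided differences is a form of the Schwarz lemma. Iterating Cauchy's inequality on equally spaced domains is the device of Ovsyannikov \cite{Ov}, a version of which is used in \cite{Cha}. What appears to be new is the observation that the division step in this construction loses no domain, so that these elementary tools prove the whole theorem.
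\end{rmk}

\subsection{Organization of the paper}
Section \ref{SecLocal} constructs the local Bergman kernels, and Section \ref{SecRemainder} proves their reproducing property. In Section \ref{SecGlobal} we compare them with $K_k$ and deduce the three results above. The bound on $T^mf_0$ used in these sections is proved in Section \ref{SecEstimate}. Section \ref{SecTransport}, which is not needed for the proofs, contains an example and the comparison with the transport equations.

\section{Local Bergman kernels}\label{SecLocal}

We use holomorphic coordinates centered at $p$. Let $P_s=\{x\in\mathbb C^n:\max_j|x_j|<s\}$, and let $d\lambda$ be Lebesgue measure. A small radius $r>0$ is chosen in Section \ref{SecPhase}. We fix $\chi\in C_0^\infty(P_{3r})$ with $0\leq\chi\leq1$ and $\chi=1$ on $P_{2r}$, so that $d\chi$ vanishes outside $\Sigma=P_{3r}\setminus P_{2r}$. For functions on $P_{3r}$ we write
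\[
(u,v)_{k\phi}=\int_{P_{3r}}u\bar v\,e^{-k\phi}\frac{\omega^n}{n!},\qquad\|u\|_{k\phi}^2=(u,u)_{k\phi}.
\]
The letter $C$ denotes constants that may change from line to line. They never depend on $k$, $m$, $N$, $u$, or the points $x,y,z$.

\begin{prop}\label{Local}
There are holomorphic functions $b_m$ on $P_r\times P_{3r}$, with $b_0=1$ and $|b_m|\leq C^m m!$, for which the kernels
\[
K_k^{(N)}(x,y)=\frac{k^n}{\pi^n}e^{k\psi(x,\bar y)}\sum_{m=0}^{N-1}\frac{b_m(x,\bar y)}{k^m},\qquad K^{(N)}_{k,x}(y)=\overline{K_k^{(N)}(x,y)},
\]
have the following property. For all $k,N\geq1$, all $x\in P_r$ and all holomorphic $u$ on $P_{3r}$ of finite norm,
\begin{equation}\label{reproducing}
\Big|u(x)-\big(u,\chi K_{k,x}^{(N)}\big)_{k\phi}\Big|\leq k^n\,\frac{C^NN!}{k^N}\,e^{\frac k2\phi(x)}\|u\|_{k\phi}.
\end{equation}
\end{prop}

From now on $b_m$ denotes the functions of this proposition, which we proceed to define. They are identified with the coefficients of \eqref{ZC} in Section \ref{SecProofMain}.

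\subsection{The phase of Berman--Berndtsson--Sj\"ostrand}\label{SecPhase}
Near the origin of $\mathbb C^{3n}$, put
\[
\theta_i(x,y,z)=\int_0^1\psi_{x_i}(tx+(1-t)y,z)\,dt,\qquad G_{ij}=\frac{\partial\theta_i}{\partial z_j},\qquad\rho(y,z)=\det G(y,y,z).
\]
Then
\begin{equation}\label{phase}
\psi(x,z)-\psi(y,z)=(x-y)\cdot\theta(x,y,z),
\end{equation}
where the dot is the bilinear product. The matrix $G(y,y,\bar y)=(\phi_{i\bar j}(y))$ is positive definite, and $\omega^n/n!=\rho(y,\bar y)\,d\lambda(y)$. We can therefore fix $r,a>0$ so that $\overline{P}_{4r}\subset V$, the function $\psi$ is holomorphic near $(\overline P_{4r})^2$, and
\begin{equation}\label{positive}
\Real\sum_{i,j}G_{ij}\,\xi_i\bar\xi_j\geq a|\xi|^2\quad\text{on }(\overline P_{4r})^3,\qquad\xi\in\mathbb C^n.
\end{equation}
In particular $G$ is invertible there. The entries $G^{ji}$ of $G^{-1}$, as well as $\rho$ and $1/\rho$, are bounded and holomorphic.

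Since $\phi$ is real, $\psi(y,\bar x)=\overline{\psi(x,\bar y)}$. By \eqref{phase}, Calabi's diastasis \cite{Cal} satisfies
\[
D(x,y):=\phi(x)+\phi(y)-2\Real\psi(x,\bar y)=(x-y)\cdot\big(\theta(x,y,\bar x)-\theta(x,y,\bar y)\big)\geq a|x-y|^2,
\]
where we integrated \eqref{positive} along the segment from $z=\bar y$ to $z=\bar x$. If $x\in P_r$ and $y\in\Sigma$, then $|x-y|\geq r$. So with $c=ar^2/2$ we have, for $x\in P_r$,
\begin{equation}\label{decay}
\big|e^{k\psi(x,\bar y)}\big|\,e^{-\frac k2(\phi(x)+\phi(y))}=e^{-\frac k2D(x,y)}\leq
\begin{cases}1,&y\in P_{3r},\\ e^{-ck},&y\in\Sigma.\end{cases}
\end{equation}

\subsection{The amplitudes}
By an \emph{amplitude} we mean a holomorphic function $f(x,y,z)$ on $P_r\times P_{4r}\times P_{4r}$. Let $y^{(i)}=(y_1,\dots,y_i,x_{i+1},\dots,x_n)$, so that $y^{(0)}=x$ and $y^{(n)}=y$, and define the divided differences
\[
Q_if(x,y,z)=\frac{f(x,y^{(i)},z)-f(x,y^{(i-1)},z)}{y_i-x_i},\qquad1\leq i\leq n.
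\]
The numerator vanishes on the hyperplane $y_i=x_i$, so $Q_if$ is again an amplitude. Clearly
\begin{equation}\label{division}
f(x,y,z)-f(x,x,z)=\sum_i(y_i-x_i)\,Q_if(x,y,z).
\end{equation}
With $\rho=\rho(y,z)$ and $G=G(x,y,z)$, we now set
\begin{equation}\label{T}
Tf=\frac1\rho\sum_{i,j}\frac{\partial}{\partial z_j}\big(\rho\,G^{ji}\,Q_if\big),\qquad f_0=\frac{\det G}{\rho},\qquad f_m=T^mf_0,\qquad b_m(x,z)=f_m(x,x,z).
\end{equation}
The definition of $\rho$ gives $b_0=1$. The bound on $b_m$ in Proposition \ref{Local} follows from the next lemma, which is proved in Section \ref{SecEstimate}.

\begin{lemma}\label{Growth}
There is a constant $C_1$ such that $|f_m|$ and $|Q_if_m|$ are at most $C_1^{m+1}m!$ on $P_r\times P_{4r}\times P_{3r}$, for all $m\geq0$ and $1\leq i\leq n$.
\end{lemma}

All the errors caused by the cut-off will be handled by the inequality
\begin{equation}\label{sum}
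e^{-ck}\sum_{m=0}^{N-1}\frac{C_1^{m+1}m!}{k^m}\leq\frac{C^NN!}{k^N},\qquad k,N\geq1.
\end{equation}
To see it, use $e^{-ck}\leq(N-m)!/(ck)^{N-m}$ and $m!\,(N-m)!\leq N!$ in the $m$-th term.

\section{The remainder and the proof of Proposition \ref{Local}}\label{SecRemainder}

Fix $k$, $x\in P_r$ and $u$. By homogeneity we may assume that $e^{\frac k2\phi(x)}\|u\|_{k\phi}=1$. Put
\[
E(y)=e^{k(\psi(x,\bar y)-\phi(y))}=e^{k(x-y)\cdot\theta(x,y,\bar y)},
\]
and for an amplitude $f$ let
\[
I(f)=\frac{k^n}{\pi^n}\int\chi(y)\,u(y)\,E(y)\,f(x,y,\bar y)\,\rho(y,\bar y)\,d\lambda(y).
\]
Regarding $b_m$ as an amplitude independent of $y$, we have $(u,\chi K^{(N)}_{k,x})_{k\phi}=\sum_{m<N}k^{-m}I(b_m)$. By \eqref{decay} and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int_{P_{3r}}|uE|\,d\lambda\leq C,\qquad\int_\Sigma|uE|\,d\lambda\leq Ce^{-ck}.
\end{equation}
The first lemma says that the amplitude $f_0$ already reproduces $u$. It is a case of \cite[Proposition 2.1]{BBS}, and we include the proof for completeness.

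\begin{lemma}\label{Start}
We have $|u(x)-I(f_0)|\leq Ck^ne^{-ck}$.
\end{lemma}

\begin{proof}
On $[0,\infty)\times P_{3r}$, let $\Theta(t,y)=\theta(x,y,\bar y)+t(\bar y-\bar x)$ and
\[
\Omega=\Big(\frac{k}{2\pi\sqrt{-1}}\Big)^nu(y)\,e^{k(x-y)\cdot\Theta}\,d\Theta_1\wedge dy_1\wedge\dots\wedge d\Theta_n\wedge dy_n.
\]
This form is closed, being the pull-back of a holomorphic form of top degree in $(y,\Theta)$. The integral of $\chi\Omega$ over $\{t\}\times P_{3r}$ is
\[
J(t)=\frac{k^n}{\pi^n}\int\chi\,u\,E\,e^{-kt|x-y|^2}\det\big(G(x,y,\bar y)+t\Id\big)\,d\lambda(y).
\]
Thus $J(0)=I(f_0)$. As $t\to\infty$ we have $J(t)\to u(x)$, because $(kt/\pi)^ne^{-kt|x-y|^2}$ is an approximate identity, $t^{-n}\det(G+t\Id)\to1$ uniformly, and $\chi(x)E(x)=1$. By Stokes' theorem, $J(\tau)-J(0)$ is the integral of $d\chi\wedge\Omega$ over $[0,\tau]\times\Sigma$. On this set $|x-y|\geq r$, and the coefficients of the forms $d\Theta_j$ are $O(1+t)$. Hence
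\[
|J(\tau)-J(0)|\leq Ck^n\int_0^\infty(1+t)^ne^{-tr^2}dt\int_\Sigma|uE|\,d\lambda\leq Ck^ne^{-ck},
\]
and we let $\tau\to\infty$.
\end{proof}

The kernel defined by $f_0$ is in general not antiholomorphic in $y$, since $f_0$ depends on its middle variable. The second lemma moves this dependence to the next order in $1/k$.

\begin{lemma}\label{Step}
For every $m\geq0$,
\[
\Big|I(f_m)-I(b_m)-\frac1kI(f_{m+1})\Big|\leq Ck^ne^{-ck}\,C_1^{m+1}m!.
\]
\end{lemma}

\begin{proof}
All amplitudes are evaluated at $(x,y,\bar y)$, so $\partial/\partial\bar y_j$ acts on them as $\partial/\partial z_j$. We have $\partial E/\partial\bar y_j=kE\sum_i(x_i-y_i)G_{ij}$, or equivalently
\[
(y_i-x_i)E=-\frac1k\sum_jG^{ji}\frac{\partial E}{\partial\bar y_j}.
\]
We combine this with \eqref{division} and integrate by parts. Since $u$ is holomorphic, we get
\begin{align*}
I(f_m)-I(b_m)&=-\frac{k^{n-1}}{\pi^n}\sum_{i,j}\int\chi\,u\,\frac{\partial E}{\partial\bar y_j}\,\rho\,G^{ji}Q_if_m\,d\lambda\\
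&=\frac1kI(Tf_m)+\frac{k^{n-1}}{\pi^n}\sum_{i,j}\int_\Sigma\frac{\partial\chi}{\partial\bar y_j}\,u\,E\,\rho\,G^{ji}Q_if_m\,d\lambda.
\end{align*}
The last term is estimated by \eqref{CS} and Lemma \ref{Growth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Local}]
Multiply the estimate of Lemma \ref{Step} by $k^{-m}$ and sum over $m<N$. The terms $I(f_m)$ telescope, and together with Lemma \ref{Start} we obtain
\[
\Big|u(x)-\sum_{m=0}^{N-1}\frac{I(b_m)}{k^m}\Big|\leq\frac{|I(f_N)|}{k^N}+Ck^ne^{-ck}\sum_{m=0}^{N-1}\frac{C_1^{m+1}m!}{k^m}.
\]
By \eqref{CS} and Lemma \ref{Growth}, $|I(f_N)|\leq Ck^nC_1^{N+1}N!$. Now \eqref{sum} gives \eqref{reproducing}.
\end{proof}

\section{The global kernel and the proof of Theorem \ref{Main}}\label{SecGlobal}

We use H\"ormander's estimate \cite{Ho} in its standard form for a positive line bundle on a compact manifold (see also \cite[Section 1.5]{MM}): there is $k_0$ such that for $k\geq k_0$ every smooth section $v$ of $L^k$ satisfies
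\begin{equation}\label{Hormander}
\|v-\Pi_kv\|^2\leq\frac Ck\,\|\dbar v\|^2.
\end{equation}
Here $\|\cdot\|$ is the $L^2$ norm on $M$.

\begin{prop}\label{Global}
There is a constant $A\geq1$ such that for $k\geq A$, $N\geq1$ and $x,y\in P_r$,
\[
\big|K_k(x,y)-K_k^{(N)}(x,y)\big|\leq k^{2n}\,\frac{A^NN!}{k^N}\,e^{\frac k2(\phi(x)+\phi(y))}.
\]
\end{prop}

\begin{proof}
Let $k\geq\max(k_0,1/r)$. The section $K_{k,x}=\sum_j\overline{s_j(x)}s_j$ satisfies $(u,K_{k,x})=u(x)$ for $u\in H^0(M,L^k)$. Consider the smooth global section
\[
v=K_{k,x}-\chi K_{k,x}^{(N)}.
\]
For $u\in H^0(M,L^k)$, the left side of \eqref{reproducing} is $|(u,v)|$, and $\|u\|_{k\phi}\leq\|u\|$. The choice $u=\Pi_kv$ shows that
\[
\|\Pi_kv\|\leq k^n\,\frac{C^NN!}{k^N}\,e^{\frac k2\phi(x)}.
\]
Since $K^{(N)}_{k,x}$ is holomorphic, $\dbar v=-K_{k,x}^{(N)}\dbar\chi$ vanishes outside $\Sigma$. By \eqref{decay}, Lemma \ref{Growth} and \eqref{sum}, $\|\dbar v\|$ has a bound of the same form. By \eqref{Hormander}, so does $\|v\|$.

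The ball of radius $1/k$ about $y$ lies in $P_{2r}$. On this ball $v$ is holomorphic and the oscillation of $k\phi$ is bounded independently of $k$. The mean value inequality therefore gives $|v(y)|\leq Ck^ne^{\frac k2\phi(y)}\|v\|$. Finally, $\overline{v(y)}=K_k(x,y)-K_k^{(N)}(x,y)$.
\end{proof}

\subsection{Proof of Theorems \ref{Main} and \ref{Coefficients}}\label{SecProofMain}
For $y=x$ and any fixed $N$, Proposition \ref{Global} reads
\[
\frac{\pi^n}{k^n}K_k(x,x)e^{-k\phi(x)}=\sum_{m=0}^{N-1}\frac{b_m(x,\bar x)}{k^m}+O(k^{n-N}).
\]
As $N$ is arbitrary and asymptotic expansions are unique, the functions $b_m$ of \eqref{T} are the holomorphic extensions of the coefficients in \eqref{ZC}. This proves Theorem \ref{Coefficients}.

Take $U=P_{r/2}$, $C_0=\max(eA,4/r)$ and $\delta=1/(2C_0)$. Let $k\geq C_0$ and $N=N_0(k)$. Then $1\leq N\leq k/C_0$ and $N\geq2\delta k^\sigma-1$, so
\[
k^{2n}\frac{A^NN!}{k^N}\leq k^{2n}\Big(\frac{AN}k\Big)^N\leq k^{2n}e^{-N}\leq Ce^{-\delta k^\sigma}.
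\]
Thus Proposition \ref{Global} gives \eqref{remainder} for $\alpha=0$, on all of $P_r\times P_r$.

The function $R_k$ is holomorphic in $(x,\bar y)$. For $x,y\in U$, the closed polydiscs of radius $2/k$ about $x$ and $y$ lie in $P_r$, and $k\phi$ has bounded oscillation on them. By Cauchy's inequalities,
\[
\big|\partial_x^\beta\partial_{\bar y}^\gamma R_k(x,y)\big|\leq C\,(k/2)^{|\beta|+|\gamma|}\beta!\,\gamma!\,e^{\frac k2(\phi(x)+\phi(y))}e^{-\delta k^\sigma},
\]
with $C$ independent of $\beta$ and $\gamma$. Derivatives in $\bar x$ or $y$ vanish, so \eqref{remainder} holds for all complex derivatives. A derivative $D^\alpha$ in the real coordinates acts on $R_k$ as a unimodular multiple of some $\partial_x^\beta\partial_{\bar y}^\gamma$, with $|\beta|+|\gamma|=|\alpha|$ and $\beta!\,\gamma!\leq2^{|\alpha|}\alpha!$. Hence \eqref{remainder} holds for these too. \qed

\subsection{Proof of Corollary \ref{Complete}}
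We take $\sigma=1$, and we may suppose that $A$ was chosen so large that $|b_m|\leq A^m m!$. Choose $U'\subset U$ with $D\leq\delta$ on $U'\times U'$. On this set $e^{\frac k2(\phi(x)+\phi(y))}\leq e^{\delta k/2}|e^{k\psi(x,\bar y)}|$. If $N\leq N_0(k)$, Theorem \ref{Main} gives
\[
|\mathcal R_N|\leq\sum_{m=N}^{N_0(k)-1}\frac{A^m m!}{k^m}+Ce^{-\delta k/2}\leq2\,\frac{A^NN!}{k^N}+C\,\frac{N!}{(\delta k/2)^N},
\]
because consecutive terms of the sum have ratio at most $1/e$. If $N>N_0(k)$, then $k<C_0N$, so $k^ne^{\delta k/2}\leq C^N$, and the claim follows directly from Proposition \ref{Global}. \qed

\section{Estimates on the amplitudes}\label{SecEstimate}

It remains to prove Lemma \ref{Growth}. For an amplitude $f$ and $0<s\leq4r$, let
\[
|f|_s=\sup\big\{|f(x,y,z)|:\ x\in P_r,\ y\in P_{4r},\ z\in P_s\big\}.
\]
Only the domain of $z$ varies with $s$.

\begin{lemma}\label{OneDerivative}
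There is a constant $B$ such that for every amplitude $f$ and $0<\varepsilon<s\leq4r$,
\[
|Q_if|_s\leq\frac2r\,|f|_s,\qquad|Tf|_{s-\varepsilon}\leq\frac B\varepsilon\,|f|_s.
\]
\end{lemma}

\begin{proof}
Where $|y_i|\geq2r$ we have $|y_i-x_i|\geq r$, and the first bound follows from the definition of $Q_i$. The maximum principle in the single variable $y_i$ extends it to $|y_i|<2r$. For any amplitude $g$, Cauchy's inequality gives $|\partial g/\partial z_j|_{s-\varepsilon}\leq|g|_s/\varepsilon$. We apply this to $g=\rho\,G^{ji}Q_if$. Since $1/\rho$ and $\rho\,G^{ji}$ are bounded, the second bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Growth}]
The amplitude $f_0$ is bounded. For $m\geq1$, we apply Lemma \ref{OneDerivative} $m$ times with $\varepsilon=r/m$, starting from $s=4r$. Since $m^m\leq e^m m!$,
\[
|f_m|_{3r}\leq\Big(\frac{Bm}r\Big)^m|f_0|_{4r}\leq\Big(\frac{eB}r\Big)^m m!\,|f_0|_{4r}.
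\]
In addition $|Q_if_m|_{3r}\leq\frac2r|f_m|_{3r}$ for all $m\geq0$.
\end{proof}

\section{An example, and the relation to transport equations}\label{SecTransport}

\subsection{Curves of constant curvature}
Let $n=1$ and $\psi=\kappa^{-1}\log(1+\kappa xz)$, with $\kappa\neq0$ real. Then
\[
G=\frac1{(1+\kappa xz)(1+\kappa yz)},\qquad\rho=\frac1{(1+\kappa yz)^2},\qquad f_0=\frac{1+\kappa yz}{1+\kappa xz},\qquad\frac\rho G\,Q_1f_0=\frac{\kappa z}{1+\kappa yz}.
\]
Hence $f_1=\kappa$ and $f_2=0$. The amplitude of the Bergman kernel is $1+\kappa/k$, in agreement with \cite[Section 7]{HLX}.

\subsection{The transport equations}
In \cite[Section 8]{HLX} the variables are $(x,y,\theta)$. With $\Delta_0=1/f_0$, the Bergman coefficients are expressed there through vector fields $A_m$ which solve
\[
(x-y)\cdot A_1=\Delta_0-1,\qquad(x-y)\cdot A_{m+1}=\Delta_0\,(\operatorname{div}_\theta A_m)\big|_{y=x}-\operatorname{div}_\theta A_m\quad(m\geq1).
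\]
The restriction to $y=x$ is taken at fixed $z$. The fields $A_{m+1}=\Delta_0\,(Q_1f_m,\dots,Q_nf_m)$ form a solution. Indeed, the change of variables formula for the divergence gives $\operatorname{div}_\theta A_{m+1}=\Delta_0f_{m+1}$, and the equations reduce to \eqref{division}.

In \cite{HLX} the division by $x-y$ is carried out by integrating a $y$-derivative along a segment. Each step then involves two derivatives, and Remark 8.2 of that paper anticipates only the bound $C^m m!^2$ from these equations. On a product domain in the variables $(x,y,z)$, neither the restriction to $y=x$ nor the division requires the domain to shrink, and only the derivative in $z$ is left to be counted.

\end{document}
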